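# One generic real number suffices for almost lossless analog signal separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stotz, Riegler and Bölcskei showed that two random signals can be recovered from $AY+BZ$, for fixed $B$ and almost every matrix $A$, at any rate above the Minkowski dimension compression rate. Later work lowered the threshold to Hausdorff dimension, which is optimal. We reach this optimal threshold with a single generic real parameter. For every source and **every** matrix $A_0$, the matrix
$$A_0+\Big(\frac{t^{i+j-1}}{i+j-1}\Big)_{i,j}$$
works for almost every $t\in\mathbb R$. More precisely, recovery is almost surely exact on the whole singular part of the law of the observation. Neither the rate nor the number of parameters can be lowered. The transversality estimate behind the earlier results is false on a curve, and we use a singular integral estimate on the group of jets in its place.

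## 1. Background and results

Let $X=(Y,Z)$ be a random vector in $\mathbb R^m\times\mathbb R^\ell$, and put $n=m+\ell$. We observe
$$W=AY+BZ\in\mathbb R^k .$$
We take $k,m\ge1$, the case $m=0$ being trivial for $B$ of rank $\ell$. A *separator* is a Borel map $\Phi:\mathbb R^k\to\mathbb R^n$, and its *error* is $\mathbb P[\Phi(W)\ne X]$. We write $\mathcal H^k$ for $k$-dimensional Hausdorff measure.

In the asymptotic setting there is a source $X^n$ for each $n$, with $\ell=\lfloor\lambda n\rfloor$ and $k=\lfloor Rn\rfloor$. Define
$$R_{\rm H}(\varepsilon)=\limsup_{n\to\infty}\frac1n\inf\{\dim_{\rm H}S:\ S\subset\mathbb R^n\text{ Borel},\ \mathbb P[X^n\in S]\ge1-\varepsilon\}.$$
The rate $R_{\rm B}(\varepsilon)$ of [1] is defined in the same way with lower Minkowski dimension. Thus $R_{\rm H}(\varepsilon)\le R_{\rm B}(\varepsilon)$.

### 1.1 Previous results

- Building on Wu and Verdú [2], Stotz, Riegler and Bölcskei [1, Theorem 1] proved the following. If $R>R_{\rm B}(\varepsilon)$ and $n$ is large, then for every $B$ of rank $\ell$ and almost every $A\in\mathbb R^{k\times m}$, some separator has error at most $\varepsilon$. (The statement in [1] has "$<\varepsilon$". Its proof and the journal version [3] give "$\le\varepsilon$".)
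- Alberti, Bölcskei, De Lellis, Koliander and Riegler [4] obtained zero error at fixed $n$, for almost every matrix, when $k$ exceeds the lower modified Minkowski dimension of a set carrying $X$.
- Barański, Gutman and Śpiewak [5] showed that it suffices for $X$ to be carried by an $\mathcal H^k$-null set. In [6] they showed that zero error is impossible for almost every projection if the law of $X$ has Hausdorff dimension greater than $k$.
- Tasso [7] treated the borderline dimension. He extended the Besicovitch–Federer theorem to measures and connected singularity of typical projections with their injectivity. He also characterized the measures for which almost every projection is almost surely injective.

The results of [4–7] transfer to a fixed $B$ of rank $\ell$, since only the kernel of $[A\ B]$ matters. So for almost every $A$ the threshold is known to be $R_{\rm H}(\varepsilon)$. What can still be improved is the requirement that $A$ be generic.

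To my knowledge, all previous achievability results for general sources rest on a transversality estimate of the type in [1]:
$$\operatorname{Leb}\{\theta:\ |A(\theta)y+v|\le\delta\}\le C\,\delta^k|y|^{-k}.\tag{1}$$
Here $\theta$ ranges over a bounded open set of parameters. A Lipschitz family satisfying (1) needs **at least $k$ parameters**, as one sees by taking $v=-A(\theta_0)y$.

For certain one-parameter families of projections, Gan, Guo and Wang [8] proved that Hausdorff dimension up to $k$ is preserved. Preservation of dimension does not imply recoverability.

### 1.2 New results

Let $I$ be an open interval. Call a smooth curve $A:I\to\mathbb R^{k\times m}$ *admissible* if
$$A'(t)=\gamma(t)\beta(t)^{\mathsf T}$$
for smooth curves $\gamma:I\to\mathbb R^k$ and $\beta:I\to\mathbb R^m$ whose Wronskians $\det(\gamma,\dots,\gamma^{(k-1)})$ and $\det(\beta,\dots,\beta^{(m-1)})$ never vanish.

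The main example is $A_0+C(t)$, where $A_0$ is arbitrary and $C(t)$ is the Hankel matrix
$$C(t)_{ij}=\frac{t^{i+j-1}}{i+j-1},\qquad 1\le i\le k,\quad 1\le j\le m .$$
Here $\gamma=(1,t,\dots,t^{k-1})$ and $\beta=(1,t,\dots,t^{m-1})$.

**Theorem 1.** Let $A(\cdot)$ be admissible, let $(Y,V)$ be any random vector in $\mathbb R^m\times\mathbb R^k$, and put $W_t=A(t)Y+V$. For almost every $t\in I$ there is a Borel map $\Psi_t:\mathbb R^k\to\mathbb R^m$ such that
$$\mathbb P[\Psi_t(W_t)\ne Y,\ W_t\in N]=0\quad\text{for every Lebesgue-null Borel set }N\subset\mathbb R^k .$$

With $V=BZ$, this recovers $Y$ and $BZ$ on the singular part of the observation, for $B$ of any shape and rank. In the setting of [1] it gives the following.

**Theorem 2 (separation with one parameter).** Let $B$ be any $k\times\ell$ matrix of rank $\ell$, let $A_0$ be any $k\times m$ matrix, and let $A=A_0+C(t)$.

**(a)** For every source $X$ and almost every $t\in\mathbb R$, there is a separator whose error is at most the mass of the absolutely continuous part of the law of $W$. It is almost surely correct on $\{X\in S\}$ for every Borel set $S$ with $\mathcal H^k(S)=0$.

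**(b)** Let $R>R_{\rm H}(\varepsilon)$, and choose $A_0$ and $B$ as above for each $n$. For almost every $t$, the same $t$ gives error at most $\varepsilon$ for all $n\ge n_0$. The number $n_0$ does not depend on $t$ or on the matrices.

**(c)** Suppose the coordinates of $X$ are independent. Let $D=\liminf_{j\to\infty}H(\lfloor2^jX\rfloor)/j$ be the lower information dimension of $X$, with entropy in bits. If $k>D$, the separator in (a) has error at most
$$\exp\big(-2(k-D)^2/n\big).$$

For example, take two independent memoryless signals with information dimensions $d_1,d_2$. Part (c) gives exponentially small error at rates above $(1-\lambda)d_1+\lambda d_2$, even if the laws have singular continuous components.

Theorem 2 implies the main theorem of [1] and its Hausdorff refinement, by Fubini's theorem (Section 5). For $k\ge2$ it says more, since a theorem about almost every $A$ gives no information on any prescribed curve.

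The result is sharp in three respects.

**Proposition 3.**

**(a) Rate.** If $R<R_{\rm H}(\varepsilon)$, then for infinitely many $n$, for almost every $A_0$ and almost every $t$, every separator has error greater than $\varepsilon$.

**(b) Number of parameters.** Let $k<n$. For every countable family of $k\times n$ matrices there is a source, with support of Minkowski dimension zero, for which every matrix in the family has error at least $1/2$.

**(c) Degree.** Let $P(t)$ be a polynomial curve of $k\times m$ matrices that can replace $C(t)$ in Theorem 2(a) for $B=I_k$. Then $\deg P\ge\max(k,m)$. If $\binom{k+m-2}{k-1}$ is odd, then $\deg P\ge k+m-1=\deg C$.

Part (a) is essentially known (compare [6]), and we prove it for completeness. I also claim no novelty for the principle "singular implies recoverable" for fully generic matrices or transversal families, for which see [7]. The new result is that it holds along one explicit curve, for every $k$.

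### 1.3 Method

The argument of [1] shows that the kernel of $[A\ B]$, translated to the source point, meets the support nowhere else. This is false on a curve.

For example, take $k\ge2$, $m=1$ and $B=I_k$. Let $X=0$ with probability $1/2$, and otherwise let $X=(1,-C(\tau))$ with $\tau$ uniform on $[0,1]$. The support has Minkowski dimension $1<k$. Yet for every $t\in[0,1]$, the kernel of $[C(t)\ I_k]$ contains both $0$ and another point of the support.

We instead view $W_t$ as the jet of a random function of $t$, and prove the following.

**Theorem 4 (a singular jet determines the next derivative).** Let $p$ be a random $C^k$ function on $I$, and put
$$J_k(t)=(p(t),p'(t),\dots,p^{(k-1)}(t)).$$
For almost every $t$ the following holds. For every Lebesgue-null Borel set $N\subset\mathbb R^k$, the variable $p^{(k)}(t)$ agrees almost surely on $\{J_k(t)\in N\}$ with a Borel function of $J_k(t)$.

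The analytic step, Proposition 7 below, uses the idea of De Philippis and Rindler [9] of playing a weak-type $(1,1)$ estimate against singularity. De Philippis, Marchese, Merlo, Pinamonti and Rindler [10] extended that method to Carnot groups, and Proposition 7 should be regarded as a special case of their work. We give a short direct proof that uses only classical singular integral theory.

## 2. The group of jets

Let $\mathbb G=\mathbb R\times\mathbb R^k$, with points $(t,w)$ and $w=(w_0,\dots,w_{k-1})$. Put $\Lambda w=(w_1,\dots,w_{k-1},0)$. The product
$$(t,w)(t',w')=(t+t',\ e^{t'\Lambda}w+w')$$
makes $\mathbb G$ a group with identity $e=(0,0)$. Lebesgue measure is invariant under left translations, right translations and inversion. The dilations
$$\delta_r(t,w)=(rt,\ r^kw_0,\ r^{k-1}w_1,\dots,\ rw_{k-1})$$
are automorphisms with Jacobian $r^Q$, where $Q=1+k(k+1)/2$.

The vector fields
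$$D_1=\partial_t+\sum_{j=0}^{k-2}w_{j+1}\partial_{w_j},\qquad D_2=\partial_{w_{k-1}}$$
are left invariant and divergence free. They satisfy
$$\partial_{w_j}D_1-D_1\partial_{w_j}=\partial_{w_{j-1}}\qquad(1\le j\le k-1),\tag{2}$$
so they generate the Lie algebra.

Let $d$ be their Carnot–Carathéodory distance. We use only its standard properties: it is left invariant, it induces the Euclidean topology, its closed balls are compact, and $d(\delta_rg,\delta_rh)=r\,d(g,h)$. Hence every open ball $\mathbf B(g,r)$ has measure $c_0r^Q$.

For $f\in C_c^\infty(\mathbb G)$ and a finite signed measure $\sigma$, put
$$f_r=r^{-Q}f\circ\delta_{1/r},\qquad T[f]\sigma(g)=\int f(g^{-1}h)\,d\sigma(h).$$
Then $(D_if)_r=r\,D_i(f_r)$. We also apply $T[f]$ to functions, viewed as densities.

We use two classical theorems.

- **Cotlar–Stein lemma** [11, Ch. VII, §2]. Suppose operators on a Hilbert space satisfy $\|T_i^*T_j\|+\|T_iT_j^*\|\le C_0\,2^{-|i-j|}$. Then all finite sums $\sum T_j$ have norm bounded in terms of $C_0$.
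- **Calderón–Zygmund theorem** for doubling metric measure spaces [11, Ch. I, §5]. Suppose an integral operator $\mathcal K$ with kernel $\kappa$ has $L^2$ norm at most $C_0$, and
$$\int_{d(g,h)>2d(h,h')}|\kappa(g,h)-\kappa(g,h')|\,dg\le C_0\quad\text{for all }h,h'.$$
Then the set $\{|\mathcal Kf|>s\}$ has measure at most $C\|f\|_1/s$ for $f\in L^1\cap L^2$. The constant $C$ depends only on $C_0$ and the doubling constant.

**Lemma 5.** Let $\theta\in C_c^\infty(\mathbb G)$ have integral zero. For $0<a<b<\infty$ put
$$\mathcal K^\theta_{a,b}=\int_a^bT[\theta_r]\,\frac{dr}r .$$
There is a constant $C_\theta$, independent of $a$ and $b$, such that
$$\operatorname{Leb}\{|\mathcal K^\theta_{a,b}\sigma|>s\}\le C_\theta\,|\sigma|(\mathbb G)/s$$
for all finite signed measures $\sigma$ and all $s>0$.

*Proof.* For $f\in C_c^\infty$ and $x\in\mathbb G$ we have
$$\|f_r(x\,\cdot)-f_r\|_1+\|f_r(\cdot\,x)-f_r\|_1\le C_f\,d(e,x)/r.\tag{3}$$
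By scaling it suffices to check this for $r=1$. It is trivial if $d(e,x)\ge1$. Otherwise the Euclidean norm of $x$ is $O(d(e,x))$, because all dilation exponents are at least $1$, and (3) follows from smoothness.

*The $L^2$ bound.* The operator $T[f]$ has norm at most $\|f\|_1$. Its adjoint is $T[\check f]$, where $\check f(g)=f(g^{-1})$. Also $T[f]T[\tilde f]=T[f*\tilde f]$, where
$$f*\tilde f(g)=\int f(x)\tilde f(x^{-1}g)\,dx=\int f(gx^{-1})\tilde f(x)\,dx .$$
Let $f,\tilde f\in\{\theta,\check\theta\}$, so both have integral zero. In the first formula for $f_r*\tilde f_s$ we may subtract $\tilde f_s(g)$ from $\tilde f_s(x^{-1}g)$. In the second we may subtract $f_r(g)$ from $f_r(gx^{-1})$. Then (3) gives
$$\|f_r*\tilde f_s\|_1\le C\min(r/s,\ s/r).$$
Split $[a,b]$ into its intersections with the intervals $[2^j,2^{j+1}]$. The Cotlar–Stein lemma now bounds $\mathcal K^\theta_{a,b}$ on $L^2$, uniformly in $a,b$.

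*The kernel condition.* The kernel is $\kappa(g,h)=\int_a^b\theta_r(g^{-1}h)\,dr/r$. Let $\operatorname{supp}\theta\subset\mathbf B(e,L)$ and $\Delta=d(h,h')>0$. If $d(g,h)>2\Delta$, then $\theta_r(g^{-1}h)$ and $\theta_r(g^{-1}h')$ both vanish for $r\le\Delta/L$. By (3), the integral in the kernel condition is at most
$$\int_{\Delta/L}^\infty\frac{C\Delta}{r}\,\frac{dr}r=CL .$$

The Calderón–Zygmund theorem gives the lemma for measures with densities in $L^1\cap L^2$. For general $\sigma$, take Euclidean mollifications $\sigma_j$, so that $\|\sigma_j\|_1\le|\sigma|(\mathbb G)$. Since $\kappa(g,\cdot)$ is continuous with compact support, $\mathcal K^\theta_{a,b}\sigma_j\to\mathcal K^\theta_{a,b}\sigma$ pointwise. Fatou's lemma, applied to the level sets, finishes the proof. ∎

## 3. Two different flows cannot share singular mass

**Lemma 6.** There is a constant $C_*=C_*(k)$ with the following property. Let $U\subset\mathbb G$ be open, and let $\nu$ be a finite positive measure carried by a compact Lebesgue-null set $K\subset U$. Let $E_{ij}$, $i,j\in\{1,2\}$, be finite signed measures on $U$ such that
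$$\int D_if\,d\nu=\sum_{j=1}^2\int D_jf\,dE_{ij}\qquad(f\in C_c^\infty(U),\ i=1,2).\tag{4}$$
Then $\nu(K)\le C_*|E|(U)$, where $|E|=\sum_{i,j}|E_{ij}|$.

*Proof.* **Step 1: test functions.** Let
$$\mathcal D=\{D_1\psi_1+D_2\psi_2:\ \psi_1,\psi_2\in C_c^\infty(\mathbb G)\}.$$
For every $f\in C_c^\infty$ we have $\partial_{w_{k-1}}f\in\mathcal D$. Downward induction using (2) gives $\partial_{w_j}f\in\mathcal D$ for all $j$ and all such $f$. Then also
$$\partial_tf=D_1f-\sum_{j\le k-2}\partial_{w_j}(w_{j+1}f)\in\mathcal D .$$

Fix $\varphi\in C_c^\infty$ with $\varphi\ge0$ and $\varphi=1$ on $\mathbf B(e,2)$. Differentiation gives $-r\,\partial_r\varphi_r=\chi_r$, where
$$\chi=\partial_t(t\varphi)+\sum_{j=0}^{k-1}(k-j)\,\partial_{w_j}(w_j\varphi)\in\mathcal D .$$
Write $\chi=D_1\psi_1+D_2\psi_2$ and put $\theta_{ij}=D_j\psi_i$. Each $\theta_{ij}$ has integral zero. Choose $L$ so that $\varphi,\psi_1,\psi_2$ are supported in $\mathbf B(e,L)$. All these choices depend only on $k$.

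**Step 2: comparing two scales.** Choose $b>0$ so that the $(L+2)b$-neighbourhood of $K$ lies in $U$. Fix $g_0$ with $d(g_0,K)<b$, and put
$$\mathbf B_0=\mathbf B(g_0,b),\qquad \mathbf B_1=\mathbf B(g_0,(L+1)b)\subset U.$$
Let $E'_{ij}$ be the restriction of $E_{ij}$ to $\mathbf B_1$.

For $g\in\mathbf B_0$ and $r\le b$, the function $h\mapsto r(\psi_i)_r(g^{-1}h)$ is supported in $\mathbf B_1$. Insert it into the $i$-th equation of (4) and sum over $i$. By left invariance,
$$T[\chi_r]\nu(g)=\sum_{i,j}T[(\theta_{ij})_r]E'_{ij}(g).$$
Integrating against $dr/r$ gives, for $0<a<b$,
$$T[\varphi_a]\nu(g)-T[\varphi_b]\nu(g)=\sum_{i,j}\mathcal K^{\theta_{ij}}_{a,b}E'_{ij}(g)\qquad(g\in\mathbf B_0).\tag{5}$$

**Step 3: a local inequality.** Positivity gives $T[\varphi_b]\nu\ge b^{-Q}\nu(\mathbf B_0)$ on $\mathbf B_0$. On the other hand, $T[\varphi_a]\nu$ vanishes outside the $La$-neighbourhood of $K$. The measure of that neighbourhood tends to $0$ as $a\to0$, because $K$ is compact and null.

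So for small $a$, the right side of (5) has absolute value at least $b^{-Q}\nu(\mathbf B_0)$ on at least half of $\mathbf B_0$. If $\nu(\mathbf B_0)>0$, Lemma 5 applied to the four terms gives
$$\tfrac12c_0b^Q\le\frac{C\,|E|(\mathbf B_1)}{b^{-Q}\nu(\mathbf B_0)} .$$
In all cases, therefore,
$$\nu(\mathbf B(g_0,b))\le C'\,|E|(\mathbf B(g_0,(L+1)b)),\tag{6}$$
where $C'$ depends only on $k$.

**Step 4: averaging.** Integrate (6) over $\{g_0:d(g_0,K)<b\}$ with respect to Lebesgue measure. By Fubini's theorem,
$$c_0b^Q\,\nu(K)\le C'c_0(L+1)^Qb^Q\,|E|(U).$$
This proves the lemma. ∎

We write $\rho_1\wedge\rho_2$ for the largest measure dominated by both $\rho_1$ and $\rho_2$.

**Proposition 7.** Let $\rho_1,\rho_2$ be finite positive measures on an open set $U\subset\mathbb G$. Let $u_1,u_2$ be bounded Borel functions with $u_1\ne u_2$ everywhere. Suppose that
$$\int(D_1f+u_iD_2f)\,d\rho_i=0\qquad(f\in C_c^\infty(U),\ i=1,2).\tag{7}$$
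Then $\rho_1\wedge\rho_2$ is absolutely continuous with respect to Lebesgue measure.

*Proof.* Put $\rho=\rho_1+\rho_2$ and write $\rho_i=h_i\rho$ with $0\le h_i\le1$. Define the bounded matrix function
$$M=\begin{pmatrix}h_1&h_1u_1\\ h_2&h_2u_2\end{pmatrix}.$$
Then (7) says that $\int M\,(D_1f,D_2f)^{\mathsf T}d\rho=0$. Also $\det M=h_1h_2(u_2-u_1)$.

Suppose the conclusion fails. Then there is a Lebesgue-null Borel set $N$ with $\rho(N)>0$ on which $M$ is invertible.

Let $\|\cdot\|$ denote the sum of the absolute values of the entries. The group $GL_2(\mathbb R)$ is covered by countably many open sets of the form
$$\{M:\ \|I_2-M_0^{-1}M\|<1/(2C_*)\}.$$
By inner regularity, there are a constant invertible matrix $M_0$ and a compact set $K\subset N$ with $\rho(K)>0$ on which $\|I_2-M_0^{-1}M\|<1/(2C_*)$.

Put $\nu=\rho|_K$ and $E=I_2\,\nu-M_0^{-1}M\rho$. These satisfy (4). For every open $U'$ with $K\subset U'\subset U$, Lemma 6 gives
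$$\rho(K)\le C_*|E|(U')\le\tfrac12\rho(K)+C_*\sup\|M_0^{-1}M\|\;\rho(U'\setminus K).$$
Shrinking $U'$ to $K$ gives $\rho(K)\le\frac12\rho(K)$, a contradiction. ∎

## 4. Proof of Theorem 4

Write $J=J_k$ and $u=p^{(k)}$. These processes have continuous paths, so they are jointly measurable.

**Step 1: two flows.** Fix a rational number $c$, an integer $q\ge1$, and an open interval $I'\subset I$ with rational endpoints. Define the events
$$\Omega_1=\{c-q\le u\le c-1/q\ \text{ on }I'\},\qquad \Omega_2=\{c+1/q\le u\le c+q\ \text{ on }I'\}.$$
Define measures on $\mathbb R^k$ and on $U=I'\times\mathbb R^k$ by
$$\rho_{i,t}(\cdot)=\mathbb P[\Omega_i,\ J(t)\in\cdot\,],\qquad \rho_i(dt,dw)=\rho_{i,t}(dw)\,dt .$$

Let $u_i(t,w)$ be the conditional mean of $u(t)$ given $(t,J(t))=(t,w)$, under the finite measure $dt\otimes\mathbb P$ restricted to $I'\times\Omega_i$. Choose versions with values in $[c-q,c-1/q]$ and $[c+1/q,c+q]$ respectively. Then $u_1\ne u_2$ everywhere.

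For $f\in C_c^\infty(U)$, the chain rule gives
$$\frac d{dt}f(t,J(t))=(D_1f)(t,J(t))+u(t)\,(D_2f)(t,J(t)).$$
Integrating over $I'\times\Omega_i$ yields (7). By Proposition 7, $\rho_1\wedge\rho_2$ has a density $F$ on $U$.

**Step 2: fixing the time.** Put $\rho=\rho_1+\rho_2$ and $\rho^t=\rho_{1,t}+\rho_{2,t}$, and write $\rho_i=h_i\rho$. Two measurable families of measures on $\mathbb R^k$ that define the same finite measure on $I'\times\mathbb R^k$ agree for almost every $t$, as one checks on rational boxes. Hence for almost every $t\in I'$,
$$\rho_{i,t}=h_i(t,\cdot)\,\rho^t\qquad\text{and}\qquad\min(h_1,h_2)(t,\cdot)\,\rho^t=F(t,\cdot)\operatorname{Leb}^k .$$
For these $t$,
$$\rho_{1,t}\wedge\rho_{2,t}\ll\operatorname{Leb}^k.\tag{8}$$
There are countably many triples $(c,q,I')$. So for almost every $t\in I$, (8) holds for all triples with $t\in I'$. Fix such a $t$, and let $\mu_t$ be the law of $J(t)$.

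**Step 3: the conditional law is a point mass.** Let $N$ be a Lebesgue-null Borel set. Suppose that the conditional law of $u(t)$ given $J(t)=w$ is not a point mass, for all $w$ in a subset of $N$ of positive $\mu_t$-measure. Then for some rational $c$, both
$$\mathbb P[u(t)<c\mid J(t)=w]\qquad\text{and}\qquad\mathbb P[u(t)>c\mid J(t)=w]$$
are positive on a subset of $N$ of positive $\mu_t$-measure.

Let $q\to\infty$, and let $I'$ shrink to $t$ through nested rational intervals containing $t$. By continuity of $u$, the events $\Omega_1$ and $\Omega_2$ increase to $\{u(t)<c\}$ and $\{u(t)>c\}$. So for some triple, both functions $\mathbb P[\Omega_i\mid J(t)=w]$ are positive on a subset of $N$ of positive $\mu_t$-measure.

These functions are the densities $d\rho_{i,t}/d\mu_t$. Therefore $(\rho_{1,t}\wedge\rho_{2,t})(N)>0$, contradicting (8).

The conditional law is thus a point mass for $\mu_t$-almost every $w\in N$. Its smallest median is the required Borel function. ∎

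## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**The observation is a jet.** Since the Wronskian of $\gamma$ does not vanish, there is a unique smooth curve $\eta:I\to\mathbb R^k$ with
$$\eta\cdot\gamma^{(j)}=0\quad(0\le j\le k-2),\qquad \eta\cdot\gamma^{(k-1)}=1 .$$
Differentiating and using induction on $i$ gives
$$\eta^{(i)}\cdot\gamma^{(j)}=\begin{cases}0,&i+j\le k-2,\\(-1)^i,&i+j=k-1.\end{cases}\tag{9}$$
Let $\Gamma(t)$ be the matrix with rows $\eta(t),\dots,\eta^{(k-1)}(t)$. By (9), its product with the Wronskian matrix of $\gamma$ is anti-triangular, with entries $\pm1$ on the anti-diagonal. So $\Gamma(t)$ is invertible.

Define the random smooth functions
$$p(t)=\eta(t)\cdot W_t,\qquad y(t)=\beta(t)\cdot Y .$$
Admissibility gives $\frac d{dt}W_t=y(t)\gamma(t)$. By (9), $p^{(i)}=\eta^{(i)}\cdot W_t$ for $i\le k-1$. That is,
$$J_k(t)=\Gamma(t)W_t.\tag{10}$$
Differentiating further gives, for $r\ge0$,
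$$p^{(k+r)}(t)=\eta^{(k+r)}(t)\cdot W_t+(-1)^{k-1}y^{(r)}(t)+\sum_{s<r}c_{rs}(t)\,y^{(s)}(t),\tag{11}$$
with deterministic smooth coefficients $c_{rs}$.

**Recovering the higher derivatives.** Apply Theorem 4 to $p$ with each of the orders $k,k+1,\dots,k+m-1$. Fix $t$ outside the $m$ exceptional sets. Let $N_0$ be a Lebesgue-null Borel set carrying the singular part of the law of $W_t$, and put $\Omega_0=\{W_t\in N_0\}$.

By (10), for each $r\ge0$,
$$\Omega_0=\{J_{k+r}(t)\in(\Gamma(t)N_0)\times\mathbb R^r\},$$
and $(\Gamma(t)N_0)\times\mathbb R^r$ is null in $\mathbb R^{k+r}$. So for $0\le r<m$, the variable $p^{(k+r)}(t)$ is a Borel function of $J_{k+r}(t)$, almost surely on $\Omega_0$. By induction on $r$, starting from (10), all these derivatives are Borel functions of $W_t$, almost surely on $\Omega_0$.

**Recovering $Y$.** The triangular system (11) now determines
$$y^{(r)}(t)=\beta^{(r)}(t)\cdot Y\qquad(0\le r<m).$$
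Since the Wronskian of $\beta$ is nonzero, these numbers determine $Y$. This gives a Borel map $\Psi_t$ with $\Psi_t(W_t)=Y$ almost surely on $\Omega_0$.

Finally, every Lebesgue-null Borel set $N$ satisfies $\mathbb P[W_t\in N\setminus N_0]=0$. ∎

### Proof of Theorem 2

**(a)** Apply Theorem 1 with $V=BZ$. Let $B^+$ be a left inverse of $B$, and put
$$\Phi(w)=\big(\Psi_t(w),\ B^+(w-A\Psi_t(w))\big).$$
This separator is almost surely correct on $\{W\in N\}$ for every null Borel set $N$, which gives the error bound. If $\mathcal H^k(S)=0$, then the Lipschitz image $[A\ B]S$ lies in a Lebesgue-null Borel subset of $\mathbb R^k$. Hence $\Phi$ is almost surely correct on $\{X\in S\}$.

**(b)** By the definition of $R_{\rm H}(\varepsilon)$, there is an $n_0$ such that for each $n\ge n_0$ some Borel set $S_n$ satisfies
$$\dim_{\rm H}S_n<\lfloor Rn\rfloor,\qquad\mathbb P[X^n\in S_n]\ge1-\varepsilon .$$
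Apply (a) for each $n$, and discard the countable union of the exceptional sets of $t$.

**(c)** Let $\pi_{ij}$ be the probability, under the law of $X_i$, of the dyadic interval of length $2^{-j}$ containing $X_i$. Put $\iota_{ij}=-j^{-1}\log_2\pi_{ij}$. By independence,
$$\mathbb E\sum_i\iota_{ij}=H(\lfloor2^jX\rfloor)/j .$$
For $\alpha>0$ and any integer $L\ge1$, counting intervals gives
$$\mathbb P[\iota_{ij}>1+\alpha]\le\mathbb P[|X_i|\ge L]+2L\,2^{-\alpha j}.$$
Thus $\iota_{ij}-\min(\iota_{ij},1)\to0$ in probability as $j\to\infty$.

Fix $D<s'<s<k$. Apply Hoeffding's inequality to the $n$ independent variables $\min(\iota_{ij},1)\in[0,1]$, along a subsequence of $j$ realizing $D$. It gives
$$\liminf_{j\to\infty}\mathbb P\Big[\sum_i\iota_{ij}>s\Big]\le e^{-2(s'-D)^2/n}.$$

Let $S_j$ be the union of the dyadic cubes of side $2^{-j}$ that have probability at least $2^{-sj}$. There are at most $2^{sj}$ such cubes, and $\sum_j2^{(s-k)j}<\infty$. So $S=\limsup_jS_j$ is $\mathcal H^k$-null.

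By independence, $X\in S_j$ exactly when $\sum_i\iota_{ij}\le s$. Therefore
$$\mathbb P[X\in S]\ge\limsup_j\mathbb P[X\in S_j]\ge1-e^{-2(s'-D)^2/n}.$$
Apply (a) and let $s'\uparrow k$. ∎

### Deduction of the statements for almost every $A$

Let $\Delta$ and $\Delta'$ run over dyadic cubes of generations $j$ and $i$ in $\mathbb R^n$ and $\mathbb R^k$. By martingale convergence, the optimal success probability and the absolutely continuous mass of the law of $W$ are, respectively,
$$\inf_j\sup_i\sum_{\Delta'}\max_\Delta\mathbb P[X\in\Delta,\,W\in\Delta']\qquad\text{and}\qquad\sup_{L\in\mathbb N}\inf_i\sum_{\Delta'}\min\big(\mathbb P[W\in\Delta'],\,L\operatorname{Leb}\Delta'\big).$$
Both are Borel functions of $A$. So the set $\mathcal E$ of matrices for which the error bound in (a) fails is Borel. Translation invariance and Theorem 2(a) give
$$\operatorname{Leb}(\mathcal E)=\int\!\!\int_0^1\mathbf 1_{\mathcal E}(A_0+C(t))\,dt\,dA_0=0 .$$
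The argument for (b), together with $R_{\rm H}\le R_{\rm B}$, then yields the main theorem of [1].

## 6. Proof of Proposition 3

**(a)** We use the classical energy method. Fix $n$, let $\mu$ be the law of $X$, and put
$$G(x)=\int|x-x'|^{-k}\,d\mu(x'),\qquad S=\{G=\infty\}.$$
For $s>k$, every point of $S$ has infinite upper $s$-density for $\mu$. The set of such points is $\mathcal H^s$-null [12, Theorem 6.9]. So $\dim_{\rm H}S\le k$.

We claim that for almost every $A$, every separator succeeds with probability at most $\mu(S)$.

Write $H_A=[A\ B]$, and let $A$ range over a bounded ball $\mathcal U$. For $x=(y,z)\ne0$,
$$\operatorname{Leb}\{A\in\mathcal U:\ |H_Ax|\le\delta\}\le C\delta^k|x|^{-k}.\tag{12}$$
Indeed, since $B$ is injective, there is $c>0$ such that $|y|\le c|x|$ implies $|H_Ax|\ge c|x|$ for all $A\in\mathcal U$. In that case (12) is immediate. If $|y|>c|x|$, each of the $k$ rows of $A$ is confined to a slab of width $2\delta/|y|$, which again gives (12).

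Let $\sigma$ be the restriction of $\mu$ to $\{G\le j\}$, so that $\iint|x-x'|^{-k}d\sigma\,d\sigma\le j$. With $\delta\to0$ along a fixed sequence, put
$$\Theta_r(A)=\liminf_{\delta\to0}\delta^{-k}(\sigma\otimes\sigma)\{(x,x'):\ |x-x'|\le r,\ |H_A(x-x')|\le\delta\}.$$
By Fatou's lemma and (12),
$$\int_{\mathcal U}\Theta_r(A)\,dA\le C\iint_{|x-x'|\le r}|x-x'|^{-k}\,d\sigma\,d\sigma\longrightarrow0\qquad(r\to0).$$
Hence $\inf_r\Theta_r(A)=0$ for almost every $A$.

Suppose that for such an $A$ a separator is correct on a set of positive $\sigma$-measure. Then $H_A$ is injective on a compact set $F$ with $\sigma(F)>0$. For each $r$ and all small $\delta$, any $x,x'\in F$ with $|H_A(x-x')|\le\delta$ satisfy $|x-x'|\le r$.

Cover $H_AF$ by $O(\delta^{-k})$ disjoint cubes of diameter $\delta$. The Cauchy–Schwarz inequality gives $\Theta_r(A)\ge c'\sigma(F)^2$, with $c'>0$ independent of $r$. This is a contradiction. Letting $j$ and $\mathcal U$ increase proves the claim.

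If $R<R_{\rm H}(\varepsilon)$, then for infinitely many $n$ every Borel set of dimension at most $k$ has probability less than $1-\varepsilon$. For these $n$, the error exceeds $\varepsilon$ for almost every $A$. By Fubini's theorem, this holds for $A=A_0+C(t)$ for almost every $(A_0,t)$.

**(b)** Let the matrices be $H_1,H_2,\dots$. Choose $x_j\in\ker H_j$ with $|x_j|=4^{-j^2}$. Put $X=\sum_j\xi_jx_j$, where the $\xi_j$ are independent fair bits.

We have $\sum_{i>j}|x_i|<|x_j|$. So $X$ determines all the bits, and its support is covered by $2^j$ balls of radius $4^{-j^2}$. The support therefore has Minkowski dimension zero. Since $H_jX$ is independent of $\xi_j$, every separator for $H_j$ has error at least $1/2$.

**(c)** Write $P(t)=\sum_{r=0}^{q}P_rt^r$ with $q=\deg P$. We claim that the bilinear map
$$\mathbb R^k\times\mathbb R^m\to\mathbb R^q,\qquad(\zeta,y)\mapsto(\zeta^{\mathsf T}P_ry)_{r=1}^q$$
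is *nonsingular*, meaning that it vanishes only if $\zeta=0$ or $y=0$.

Suppose it vanishes at nonzero $\zeta$ and $y$. Take $A_0=-P_0$ and $Y=\xi y$, with $\xi$ a fair bit. Let $Z$ be an independent standard Gaussian vector in $\zeta^\perp$. The source is carried by two affine $(k-1)$-planes, which are $\mathcal H^k$-null.

For every $t$, the vector $(P(t)-P_0)y$ lies in $\zeta^\perp$. So the laws of $W$ given $\xi=0$ and given $\xi=1$ are mutually absolutely continuous, and zero error is impossible. This contradicts the assumption on $P$ and proves the claim.

Fixing one nonzero argument gives an injective linear map, so $q\ge\max(k,m)$.

Hopf's theorem [13] states that if a nonsingular bilinear map $\mathbb R^k\times\mathbb R^m\to\mathbb R^{q'}$ exists, then $\binom{q'}i$ is even whenever $q'-k<i<m$. If $q\le k+m-2$, pad our map with zeros to $q'=k+m-2$ and take $i=m-1$. Then $\binom{k+m-2}{m-1}=\binom{k+m-2}{k-1}$ is even. ∎

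## 7. Scope

As in Theorem 1 of [1], the separator is only Borel, and both the separator and the exceptional set depend on the source. We make no claim about efficient decoding. We also do not prove Hölder stability along the curve, which [3, 6] obtain for fully generic matrices under stronger dimension assumptions. Proposition 3(a) shows that no lower threshold holds for all $A_0$, but it does not exclude a lower rate for a matrix designed for one particular source.
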